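\documentclass{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newcommand{\asi}{\mathrm{asi}}
\newcommand{\sub}{\subseteq}
\newcommand{\K}{\mathcal K}
\newcommand{\Z}{\mathbb Z}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{question}{Problem}

\title{Approximating Borel quasi-trees by trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chen, Poulin, Tao and Tserunyan proved that a Borel graph whose components are quasi-trees of bounded degree is Borel quasi-isometric to a Borel forest. We show that this is false for locally finite graphs, and we determine exactly where it fails in the measure-preserving setting: a treeable probability-measure-preserving equivalence relation is hyperfinite if and only if each of its locally finite graphings by quasi-trees is measurably quasi-isometric to a forest. On the other hand, no degree bound is needed for graphs of finite asymptotic separation index, and hence none is needed off a meagre set.
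\end{abstract}

\section{Introduction}\label{intro}

A connected graph is a \emph{quasi-tree} if it is quasi-isometric to a tree. A suitable tree is easy to find: one picks a root and records how the complements of the balls around it fall into components. In a Borel graph, however, there is usually no Borel way of picking a root in every component. So even if each component can be approximated by a tree, it is not clear that all of them can be approximated at once by a Borel forest.

Call a locally finite Borel graph a \emph{Borel quasi-forest} if its components are quasi-trees. Answering a question of Tucker-Drob, Chen, Poulin, Tao and Tserunyan~\cite{CPTT} showed that for every Borel quasi-forest there is a Borel forest whose components have the same vertex sets. (Related criteria were found by Jard\'on-S\'anchez~\cite{JS}.) This says nothing about distances. They could control those, too, under an assumption on the degrees:

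\begin{theorem}[{\cite[Theorem~1.2]{CPTT}}]\label{known}
Every Borel quasi-forest in which each component has bounded degree is Borel quasi-isometric to a Borel forest.
\end{theorem}

Here the constants of the quasi-isometry may depend on the component. Ishikura~\cite{Ishikura} gave a cohomological proof for graphs with uniform constants, again assuming bounded degree. These results leave open whether Theorem~\ref{known} holds for all Borel quasi-forests.

Our main result is that it does not. Counterexamples arise from every measure-preserving forest with many ends by adding a few edges, and they do not even admit much weaker maps into forests. A map between metric spaces is \emph{proper} if bounded sets have bounded preimages. The term \emph{$\lambda$-thin}, defined in Section~\ref{defs}, means that the components are quasi-trees with constants controlled by~$\lambda$.

\begin{theorem}\label{main}
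Let $T$ be a locally finite Borel forest on~$X$ whose components have at least three ends, let $\mu$ be an invariant probability measure, and let $\varepsilon>0$. Then there is a locally finite $1$-thin Borel graph $G\supseteq T$, with the same connectedness relation as~$T$ and with $\int\deg_{G\setminus T}\,d\mu<\varepsilon$, that has the following property. If $Y\sub X$ is an invariant Borel set of positive measure, then no Borel map from~$Y$ into a Borel forest is Lipschitz and proper on every component of~$G[Y]$.
\end{theorem}

(For instance, $T$ may be the Schreier graph of a free measure-preserving action of the free group on two generators.) Sections~\ref{construction} and~\ref{bound} contain the proof. It also shows that the constants in Theorem~\ref{known} must grow at least linearly with the maximum degree, even for $1$-thin graphs.

The degree bound can, however, be traded for a hypothesis of a different kind. In Section~\ref{separation} we prove this for the \emph{asymptotic separation index} $\asi(G)$ of Conley, Jackson, Marks, Seward and Tucker-Drob~\cite{asdim}. Two graphs on the same vertex set are \emph{$L$-equivalent} if the identity is $L$-Lipschitz in both directions.

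\begin{theorem}\label{positive}
For all integers $\lambda\ge1$ and $s\ge0$ there is an~$L$ such that every locally finite $\lambda$-thin Borel graph~$G$ with $\asi(G)\le s$ is $L$-equivalent to a Borel forest.
\end{theorem}

Consequently, Baire category cannot detect the obstruction behind Theorem~\ref{main}:

\begin{corollary}\label{generic}
Every Borel quasi-forest on a Polish space is Borel quasi-isometric to a Borel forest on some invariant comeagre Borel set.
\end{corollary}

For invariant measures, the two theorems combine to an exact answer:

\begin{corollary}\label{dichotomy}
Let $E$ be a treeable countable Borel equivalence relation with an invariant probability measure. The following are equivalent.
\begin{enumerate}[\rm (i)]
\item $E$ is hyperfinite on some invariant conull Borel set.
\item Every Borel quasi-forest with connectedness relation~$E$ is Borel quasi-isometric to a Borel forest on some invariant conull Borel set.
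\end{enumerate}
\end{corollary}

In Section~\ref{example} we show that, if no null set may be discarded, hyperfiniteness cannot replace the bound on~$\asi(G)$ in Theorem~\ref{positive}.

\section{Definitions and notation}\label{defs}

All Borel graphs are locally countable and have a standard Borel space as their vertex set. For a Borel graph~$G$ we write $d_G$ for its path metric, $B(x,r)$ for the closed ball of radius~$r$ around~$x$, and $E_G$ for its connectedness relation. A set is \emph{invariant} if it is a union of $E_G$-classes. A \emph{Borel forest} is an acyclic Borel graph. An equivalence relation is \emph{treeable} if it is the connectedness relation of a Borel forest, and \emph{hyperfinite} if it is the union of an increasing sequence of Borel equivalence relations with finite classes. We call $G$ hyperfinite if $E_G$ is.

A \emph{Borel quasi-isometry} from $G$ to~$H$ is a Borel map that restricts, on every component of~$G$, to a quasi-isometry to a component of~$H$. Such a map is Lipschitz and proper on every component. In our positive results it will be the identity, so it makes no difference whether one also asks for a Borel quasi-inverse.

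We fix a Borel linear order on the vertices and use it for every choice among finitely many objects. All quantifiers in our constructions range over countable sets, namely the vertices or finite paths of one component, so the resulting sets and maps are Borel by the Lusin--Novikov theorem.

A \emph{dart} of a graph~$R$ is an ordered pair $e=(u,v)$ of adjacent vertices. It \emph{leaves}~$u$ and \emph{enters}~$v$, and its \emph{reverse} is $\bar e=(v,u)$. The set of darts is denoted by~$\vec R$. A Borel probability measure~$\mu$ is \emph{invariant} for~$G$ if it is preserved by every Borel bijection whose graph lies in~$E_G$. It then induces a measure
\[
\nu(A):=\int|\{y\colon (x,y)\in A\}|\,d\mu(x)
\]
on~$E_G$. By the mass transport principle, $\nu$ is preserved by every Borel bijection between subsets of~$E_G$ that keeps each pair in its class; see~\cite{KM} for background.

A \emph{triangle} in a graph consists of three vertices, not necessarily distinct, and three paths joining them in pairs. These need not be shortest paths. For an integer $\lambda\ge1$, a graph is \emph{$\lambda$-thin} if for every triangle some vertex has distance at most~$\lambda$ from each of its three paths. This is a variant of Manning's bottleneck property~\cite{Manning}.

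Every quasi-tree is $\lambda$-thin for some~$\lambda$. Indeed, a quasi-isometry to a tree sends each path of a triangle to a sequence with bounded steps, which has to pass near the median of the images of the three corners. This yields three vertices, one on each path, at bounded distance from each other.

For the converse we use the layering partitions of Brandst\"adt, Chepoi and Dragan~\cite{BCD,CD}. Let $G$ be connected and let $o$ be a vertex, the \emph{root}. For $n\ge0$, a \emph{branch of level~$n$} is a component~$K$ of the subgraph induced by the vertices at distance at least~$n$ from~$o$. Its \emph{cluster}~$Q_K$ consists of its vertices at distance exactly~$n$ from~$o$. The clusters partition~$V(G)$. If $n\ge1$, then $K$ lies in a unique branch of level $n-1$, whose cluster we denote by~$Q'_K$. Let $\partial K$ be the set of edges with exactly one end in~$K$. Every edge of~$\partial K$ joins $Q_K$ to~$Q'_K$. Every edge of~$G$ either has both ends in one cluster or lies in exactly one set~$\partial K$.

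The tree in the next lemma is the one used by Chepoi, Dragan, Newman, Rabinovich and Vax\`es~\cite{CDNRV}.

\begin{lemma}\label{layering}
Let $G$ be a connected $\lambda$-thin graph with a root~$o$. Then any two vertices of a cluster have distance at most~$6\lambda$, and $G$ is $(6\lambda+1)$-equivalent to a tree.
\end{lemma}

\begin{proof}
Let $K$ have level~$n$ and let $u,v\in Q_K$. Choose a vertex~$m$ within distance~$\lambda$ of a $u$--$v$ path in~$K$ and of shortest paths from~$o$ to~$u$ and to~$v$. Then $d_G(o,m)\ge n-\lambda$. A vertex of the $o$--$u$ path within distance~$\lambda$ of~$m$ thus has distance at least $n-2\lambda$ from~$o$, and hence at most~$2\lambda$ from~$u$. So $d_G(u,m)\le3\lambda$, and likewise $d_G(v,m)\le3\lambda$.

For every branch~$K$ of positive level, choose a vertex of~$Q'_K$ that has a neighbour in~$Q_K$ and join it to all of~$Q_K$. These edges form a tree on~$V(G)$, and the ends of each have distance at most $6\lambda+1$ in~$G$. In this tree, vertices of the same cluster have distance at most~$2$, so the ends of any edge of~$G$ have distance at most~$3$.
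\end{proof}

Finally, let $G$ be a locally finite Borel graph and $U$ a set of vertices. The \emph{$r$-components} of~$U$ are the components of the graph on~$U$ that joins two vertices if their distance in~$G$ is at most~$r$. We call $U$ \emph{$r$-finite} if they are all finite. We have $\asi(G)\le s$ if, for every~$r$, the vertex set of~$G$ is the union of $s+1$ Borel sets that are $r$-finite.

\section{The construction}\label{construction}

We obtain $G$ from~$T$ by shortcutting paths. To \emph{shortcut} a path $x_0\ldots x_k$ of~$T$ means to add the edges $x_0x_i$ for $2\le i\le k$. However the paths are chosen, the components remain quasi-trees:

\begin{lemma}\label{thin}
A graph obtained from a forest~$T$ by shortcutting any family of paths of~$T$ is $1$-thin.
\end{lemma}

\begin{proof}
Consider a triangle, let $m$ be the median in~$T$ of its corners, and let $P$ be one of its paths. If $P$ is trivial, its vertex is~$m$. Otherwise, replace each edge of~$P$ by the path of~$T$ with the same ends. The resulting walk in~$T$ joins two corners and so contains~$m$. Hence either $m$ lies on~$P$, or $P$ has an added edge~$x_0x_i$ and $m=x_j$ for some $0<j<i$. In the latter case $m$ is adjacent to~$x_0$.
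\end{proof}

The paths we shortcut will be pieces of the face boundaries of subforests of~$T$. Let $T$ be a locally finite Borel forest and $R$ a Borel subforest, not necessarily spanning, of minimum degree at least~$2$. Our linear order induces a cyclic order on the $R$-neighbours of each vertex~$v$ of~$R$. Let $\sigma_v$ be its successor map and put
\[
\varphi(u,v):=(v,\sigma_v(u))\qquad\text{for }(u,v)\in\vec R .
\]
Then $\varphi$ is a Borel permutation of~$\vec R$, which maps the darts entering~$v$ onto those leaving~$v$. Since $\sigma_v(u)\ne u$, every orbit of~$\varphi$ traces a double ray in~$R$. We call these orbits \emph{faces}. A dart of~$R$ is \emph{turning} if it enters a vertex of degree at least~$3$ in~$R$.

A \emph{marking} of~$R$ is a Borel set $M\sub\vec R$ that meets every face infinitely often in both directions. For $e\in M$ let $k(e)$ be the least $k\ge1$ with $\varphi^k(e)\in M$. The darts $e,\varphi(e),\ldots,\varphi^{k(e)-1}(e)$ trace a path $x_0\ldots x_{k(e)}$, which we call a \emph{segment} of~$M$. Every dart of~$R$ belongs to exactly one segment. Thus the segments traverse each edge of~$R$ exactly once in each direction.

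\begin{lemma}\label{marking}
Let $n\ge1$, and suppose that every face of~$R$ has infinitely many turning darts in both directions. Then $R$ has a marking each of whose segments has between $n$ and $2n-1$ turning darts.
\end{lemma}

\begin{proof}
Join two distinct turning darts if they lie on the same face and their positions in the sequence of its turning darts differ by less than~$n$. This Borel graph has bounded degree, so it has a Borel maximal independent set~\cite[Section~4]{KST}. The positions of consecutive members of that set differ by at least~$n$ and, by maximality, by at most $2n-1$.
\end{proof}

We need such markings for all~$n$, while $G$ has to stay locally finite. We therefore place them on ever sparser subforests. To find these we use a theorem of Conley, Marks and Tucker-Drob.

\begin{theorem}[{\cite[Theorem~1.5]{CMT}}]\label{one-ended}
Let $T$ be a locally finite Borel forest in which no component has $0$ or $2$ ends, and let $\mu$ be a Borel probability measure on its vertex set. On some invariant conull Borel set there is a Borel map~$g$ such that $g(x)$ is a neighbour of~$x$ for every~$x$, and there is no infinite sequence $x_0,x_1,\ldots$ with $g(x_{i+1})=x_i$ for all~$i$.
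\end{theorem}

\begin{lemma}\label{sparse}
Let $T$ and $\mu$ be as in Theorem~\ref{main}. Then $T$ has Borel subforests $R_1,R_2,\ldots$ of minimum degree at least~$2$ such that
\begin{enumerate}[\rm (i)]
\item every vertex lies in only finitely many~$R_n$;
\item $\nu(\vec R_n)$ is finite and tends to~$0$;
\item $\mu(V(R_n)\cap Y)>0$ for every~$n$ and every invariant Borel set~$Y$ with $\mu(Y)>0$;
\item every face of~$R_n$ has infinitely many turning darts in both directions.
\end{enumerate}
\end{lemma}

\begin{proof}
We may discard invariant null sets. Let $g$ be given by Theorem~\ref{one-ended}, and let $F$ be the forest with the edges $\{x,g(x)\}$. The map~$g$ has no periodic points, so these edges are distinct for distinct~$x$. By K\H{o}nig's lemma, the set $P_x:=\bigcup_{i\ge0}g^{-i}(x)$ is finite for every~$x$. A ray in~$F$ that steps against~$g$ once has to do so forever, which is impossible. Hence every ray in~$F$ follows~$g$, and every component of~$F$ has exactly one end. So every component of~$T$ has an edge outside~$F$.

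Let $B$ be the set of ends of the edges of $T\setminus F$. Since $\mu$ is invariant and the components of~$T$ are infinite, those that meet~$B$ in a finite set form a null set, which we discard. By the marker lemma \cite[Lemma~6.7]{KM} there are Borel sets $B\supseteq B_1\supseteq B_2\supseteq\ldots$ with empty intersection, each of which meets every component of~$T$.

Choose for every $x\in B$ an edge of $T\setminus F$ at~$x$, and let $A_n$ be the set of edges chosen for the vertices of~$B_n$. Let $W_n$ be the smallest set that contains the ends of these edges and is closed under~$g$. Let $R'_n$ be the forest on~$W_n$ whose edges are those of~$A_n$ and the edges $\{x,g(x)\}$ with $x\in W_n$. Every $x\in W_n$ is an end of an edge of~$A_n$ or lies in $g(W_n)$, so $R'_n$ has minimum degree at least~$2$.

If $x\in W_n$, then $B_n$ meets the finite set consisting of~$P_x$ and its neighbours in~$T$. The decreasing sequence $(W_n)$ therefore has empty intersection. For every invariant Borel set~$Y$, mass transport gives
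\[
2\mu(W_n\cap Y)+\mu(B_n\cap Y)\;\le\int_{W_n\cap Y}\deg_{R'_n}d\mu\;\le\;2\mu(W_n\cap Y)+2\mu(B_n\cap Y).
\]
By the second inequality, the forests~$R'_n$ satisfy (ii) as well as~(i). If $\mu(Y)>0$, then $\mu(B_n\cap Y)>0$, because $B_n$ meets every component. By the first inequality, the vertices in~$Y$ of degree at least~$3$ in~$R'_n$ then have positive measure.

Delete from~$R'_n$ the components that are double rays. By what we have just seen, the remaining forest satisfies~(iii). Each of its faces has a turning dart, since a face without one traces an entire component. As $\varphi$ preserves the finite measure~$\nu$ on its darts, the Poincar\'e recurrence theorem shows that (iv) holds outside an invariant null set. Deleting this set yields~$R_n$.
\end{proof}

\section{Bounding the Lipschitz constant from below}\label{bound}

A segment turns to the same side at every branching vertex. We shall measure this by a function on pairs of vertices that is additive up to a bounded error. A map into a forest lets us remove the error, and the segments then cancel each other. Our function is a counting quasimorphism in the sense of Brooks~\cite{Brooks}, and the argument is a measured analogue of the use of quasimorphisms to bound commutator length from below, as in~\cite{Bavard}.

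Let $T$ be a locally finite Borel forest and $R$ a Borel subforest of minimum degree at least~$2$. For a path $uvw$ of~$T$ put
\[
t(u,v,w):=\begin{cases}
\phantom{-}1&\text{if $uvw\sub R$, $\deg_R(v)\ge3$ and $w=\sigma_v(u)$,}\\
-1&\text{if $uvw\sub R$, $\deg_R(v)\ge3$ and $u=\sigma_v(w)$,}\\
\phantom{-}0&\text{otherwise.}
\end{cases}
\]
The first two cases exclude each other, because $\sigma_v$ is then a cycle of length at least~$3$. If $x=x_0,\ldots,x_k=y$ is a path in~$T$, its \emph{turning number} is
\[
\tau(x,y):=\sum_{i=1}^{k-1}t(x_{i-1},x_i,x_{i+1}).
\]
This defines a Borel map $\tau\colon E_T\to\Z$ with $\tau(y,x)=-\tau(x,y)$, which vanishes on the darts of~$T$.

\begin{lemma}\label{defect}
Any $x,y,z$ in one component of~$T$ satisfy
\[
|\tau(x,y)+\tau(y,z)+\tau(z,x)|\le3.
\]
\end{lemma}

\begin{proof}
Let $m$ be the median of $x,y,z$. If a vertex other than~$m$ is an inner vertex of one of the three paths, then it is an inner vertex of exactly two, and these pass through it along the same two edges in opposite directions. Its contributions cancel. The vertex~$m$ contributes at most three terms.
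\end{proof}

A \emph{cocycle} is a map $c\colon E_T\to\Z$ with $c(x,y)+c(y,z)=c(x,z)$ for all $x,y,z$ in one component. In particular, $c(y,x)=-c(x,y)$.

\begin{lemma}\label{cocycle}
Let $G$ be a locally finite Borel graph with $E_G=E_T$. Suppose that there is a Borel map~$f$ into a Borel forest~$S$ that is $L$-Lipschitz and proper on every component of~$G$. Then there is a Borel cocycle~$c$ such that
\[
|c(x,y)-\tau(x,y)|\le3L+3\qquad\text{for every edge $xy$ of~$G$.}
\]
\end{lemma}

\begin{proof}
Let $C$ be a component of~$G$ and $S_C$ the component of~$S$ that contains~$f(C)$. For a vertex~$w$ of~$S_C$, the vertices $x\in C$ that minimise $d_S(f(x),w)$ form a non-empty bounded set, which is finite since $G$ is locally finite. Let $\rho(w)$ be its least element. For a walk $w_0\ldots w_\ell$ in~$S_C$ put
\[
b(w_0,w_\ell):=\sum_{i=1}^{\ell}\tau\bigl(\rho(w_{i-1}),\rho(w_i)\bigr).
\]
As $S_C$ is a tree and $\tau$ is antisymmetric, the sum depends only on the ends of the walk. Hence $b$ is additive, and so is
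\[
c(x,y):=\tau\bigl(x,\rho(f(x))\bigr)+b\bigl(f(x),f(y)\bigr)+\tau\bigl(\rho(f(y)),y\bigr)
\]
for $x,y\in C$. The vertex $\rho(w)$ is a Borel function of~$w$ and of any vertex of~$C$, so these definitions combine to a Borel cocycle on~$E_T$.

If $xy$ is an edge of~$G$, we may compute $b(f(x),f(y))$ along a path of length $\ell\le L$. Then $c(x,y)$ is the sum of~$\tau$ over the $\ell+2$ steps of a sequence from~$x$ to~$y$. Applying Lemma~\ref{defect} $\ell+1$ times gives the bound.
\end{proof}

\begin{proposition}\label{lower}
Suppose that $T$ has an invariant probability measure with $0<\nu(\vec R)<\infty$, and let $M$ be a marking of~$R$ whose segments have at least~$n$ turning darts each. Let $G\supseteq T$ be a locally finite Borel graph with $E_G=E_T$ in which the two ends of every segment are adjacent. If some Borel map into a Borel forest is $L$-Lipschitz and proper on every component of~$G$, then $n\le3L+4$.
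\end{proposition}

\begin{proof}
Let $c$ be given by Lemma~\ref{cocycle}. As $\tau$ vanishes on the darts of~$T$, we have $|c|\le3L+3$ on~$\vec R$, so $c$ is integrable there. Reversing darts preserves~$\nu$ and changes the sign of~$c$. Since $\varphi$ preserves~$\nu$, too, and the segments partition~$\vec R$, it follows that
\begin{equation}\label{zero}
0=\int_{\vec R}c\,d\nu=\int_M\ \sum_{i=0}^{k(e)-1}c\bigl(\varphi^i(e)\bigr)\,d\nu(e).\tag{$*$}
\end{equation}
Moreover $\nu(M)>0$, because the images of~$M$ under the powers of~$\varphi$ cover~$\vec R$.

Let $x_0\ldots x_k$ be the segment that starts with~$e$. For $0<i<k$, the term $t(x_{i-1},x_i,x_{i+1})$ equals~$1$ if $(x_{i-1},x_i)$ is turning, and~$0$ otherwise. Hence $\tau(x_0,x_k)\ge n-1$. As $x_0x_k$ is an edge of~$G$, the sum in~(\ref{zero}) is
\[
c(x_0,x_k)\ge n-1-(3L+3).
\]
If $n>3L+4$, this is positive for every $e\in M$, contrary to~(\ref{zero}).
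\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $R_1,R_2,\ldots$ be given by Lemma~\ref{sparse}. After passing to a subsequence we have $2\sum_n\nu(\vec R_n)<\varepsilon$. By Lemma~\ref{marking}, each~$R_n$ has a marking~$M_n$ whose segments have at least~$n$ turning darts. Obtain $G$ from~$T$ by shortcutting all segments of all the~$M_n$.

This is a Borel graph with $E_G=E_T$, and it is $1$-thin by Lemma~\ref{thin}. It is locally finite, since each vertex lies in finitely many~$R_n$ and on finitely many segments of each~$M_n$. Assigning the added edge~$x_0x_i$ to the dart $(x_{i-1},x_i)$ of its segment, we see that each dart of~$R_n$ accounts for at most one edge added for~$M_n$. By mass transport,
\[
\int\deg_{G\setminus T}\,d\mu\le2\sum_n\nu(\vec R_n)<\varepsilon .
\]

Suppose that $Y$ is an invariant Borel set of positive measure and that a Borel map from~$Y$ into a Borel forest is Lipschitz and proper on every component of~$G[Y]$. For every integer~$L$, the components on which it is $L$-Lipschitz form an invariant Borel set~$Y_L$. Fix~$L$ with $\mu(Y_L)>0$ and let $n:=3L+5$. By Lemma~\ref{sparse}\,(ii) and~(iii), the darts of~$R_n$ in~$Y_L$ have finite positive measure. Restricting everything to~$Y_L$ and normalising~$\mu$, we obtain a contradiction to Proposition~\ref{lower}.
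\end{proof}

To see how the constants in Theorem~\ref{known} depend on the degree, let $R=T$ be a $3$-regular Borel forest with an invariant probability measure. Every dart is turning, so Lemma~\ref{marking} gives a marking whose segments have length between $n$ and $2n-1$. Shortcut them. Each vertex starts at most three segments and is entered by three darts, so its degree becomes at most $3+3(2n-2)+3=6n$. The resulting graph is $1$-thin, but by Proposition~\ref{lower} it is not $L$-equivalent to a Borel forest for any $L<(n-4)/3$.

\section{Finite separation index}\label{separation}

To prove Theorem~\ref{positive}, we cut out the vertices of one $r$-finite set at a time. Each $r$-component of such a set has a root of its own, and we use the layering from that root only nearby.

\begin{lemma}\label{surgery}
Let $G$ be a locally finite $\lambda$-thin Borel graph on~$X$ and let $U\sub X$ be a $(36\lambda+3)$-finite Borel set. Then there are locally finite Borel graphs $H\sub G'$ on~$X$ such that
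\begin{enumerate}[\rm (i)]
\item $G'$ is $6\lambda$-equivalent to~$G$;
\item every edge of $G'\setminus H$ is a bridge of~$G'$;
\item every component of~$H$ that meets~$U$ is finite;
\item $H$ is $24\lambda$-thin.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $D:=12\lambda+1$. For every $3D$-component~$Z$ of~$U$, consider the branches and clusters of the component of~$G$ containing~$Z$, with the least vertex of~$Z$ as the root. We refer to them as $Z$-branches and $Z$-clusters. Let $\K_Z$ be the set of $Z$-branches~$K$ of positive level for which $V_K:=Q_K\cup Q'_K$ meets~$Z$. By Lemma~\ref{layering}, $V_K$ has diameter at most~$D$ in~$G$. Therefore
\begin{equation}\label{far}
d_G(V_K,V_{K^*})>D\qquad\text{if $K\in\K_Z$, $K^*\in\K_{Z^*}$ and $Z\ne Z^*$.}\tag{$\dagger$}
\end{equation}

For every~$Z$ and every $K\in\K_Z$, add edges to make each of $Q_K$ and~$Q'_K$ complete, and delete all edges of~$\partial K$ except for one, $e_K$ say. Let $G'$ be the resulting graph, and obtain $H$ from~$G'$ by deleting all the edges~$e_K$. The sets~$\partial K$ are pairwise disjoint and contain no edge inside any of the clusters we made complete. For a fixed~$Z$ this is a property of the layering, and for different sets~$Z$ it follows from~(\ref{far}).

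The ends of an added edge have distance at most~$6\lambda$ in~$G$. The ends of an edge of~$\partial K$ are joined in~$G'$ by a path of length at most~$3$ through~$e_K$. So $d_G\le6\lambda\,d_{G'}$ and $d_{G'}\le3\,d_G$. This proves~(i) and shows that $G'$ is locally finite.

For~(ii), let $K\in\K_Z$. It suffices to show that no added edge has exactly one end in~$K$. Every $Z$-cluster is contained in~$K$ or disjoint from it, which settles the edges added for~$Z$. The ends of an edge added for $Z^*\ne Z$ are joined by a path of length at most~$6\lambda$ in~$G$. By~(\ref{far}) this path avoids~$V_K$, so it has no edge in~$\partial K$.

For~(iii), let $Q$ be a $Z$-cluster that meets~$Z$. Every edge of~$G$ with exactly one end in~$Q$ lies in~$\partial K$ for a $Z$-branch~$K$ with $Q\in\{Q_K,Q'_K\}$. Then $K\in\K_Z$, so the edge is not in~$H$. An added edge that meets~$Q$ was added for~$Z$, by~(\ref{far}), and thus lies inside~$Q$. Hence no edge of~$H$ leaves the finite set~$Q$.

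For~(iv), consider a triangle in~$H$. Replace each of its edges by a shortest path in~$G$. The three resulting walks contain the paths of a triangle in~$G$, so some vertex~$m$ has distance at most~$\lambda$ in~$G$ from each of them. Every vertex of such a walk is within distance~$3\lambda$ of a vertex of the original path. So there are vertices $p_1,p_2,p_3$, one on each of the original paths, with $d_G(m,p_i)\le4\lambda$. Then $d_{G'}(p_1,p_i)\le24\lambda$. Since the~$p_i$ lie in one component of~$H$, (ii) implies that every path of~$G'$ between them lies in~$H$. Thus $d_H(p_1,p_i)\le24\lambda$.
\end{proof}

Theorem~\ref{positive} is a consequence of the following statement about a single scale.

\begin{proposition}\label{one scale}
For all $\lambda\ge1$ and $s\ge0$ there are $r$ and~$L$ with the following property. If the vertex set of a locally finite $\lambda$-thin Borel graph~$G$ is the union of $r$-finite Borel sets $U_0,\ldots,U_s$, then $G$ is $L$-equivalent to a Borel forest.
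\end{proposition}

\begin{proof}
We use induction on~$s$, for all~$\lambda$ simultaneously. For $s=0$ take $r:=1$. Then the components of~$G$ are finite. Rooting each at its least vertex, we obtain $L=6\lambda+1$ from Lemma~\ref{layering}.

Let $s\ge1$, and let $r'$ and~$L'$ be the numbers for $24\lambda$ and $s-1$. We may assume that $L'\ge144\lambda+1$. Put $r:=\max\{36\lambda+3,\,6\lambda r'\}$ and apply Lemma~\ref{surgery} to~$U_s$. The components of~$H$ that meet~$U_s$ are finite, so the case $s=0$ applies to their union. The other components are covered by $U_0,\ldots,U_{s-1}$. These sets are $r'$-finite in~$H$, because $d_G\le6\lambda\,d_H$, so the induction hypothesis applies there. Hence $H$ is $L'$-equivalent to a Borel forest~$S'$.

Let $S:=S'\cup(G'\setminus H)$. The ends of every edge of~$S'$ are connected in~$H$. By Lemma~\ref{surgery}\,(ii), every edge of $G'\setminus H$ is therefore a bridge of~$S$, and so $S$ is a forest. It is $L'$-equivalent to~$G'$ and thus $6\lambda L'$-equivalent to~$G$.
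\end{proof}

The vertex set of any Borel quasi-forest splits into countably many invariant Borel sets, according to the least~$\lambda$ for which a component is $\lambda$-thin. Applying Theorem~\ref{positive} to each of them gives the following.

\begin{corollary}\label{finite asi}
Every Borel quasi-forest of finite asymptotic separation index is Borel quasi-isometric to a Borel forest.\qed
\end{corollary}

Every locally finite Borel graph on a Polish space has asymptotic separation index at most~$1$ on some invariant comeagre Borel set~\cite[Section~4]{asdim}. This proves Corollary~\ref{generic}. The corresponding fact for measures goes back to Conley and Miller~\cite{CM}; we include its short proof.

\begin{lemma}\label{ae}
Let $G$ be a hyperfinite locally finite Borel graph and $\mu$ a Borel probability measure on its vertex set. Then $\asi(G[Y])\le1$ for some invariant conull Borel set~$Y$.
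\end{lemma}

\begin{proof}
It suffices to find, for each integer $r\ge1$, an invariant conull set that is the union of two $r$-finite Borel sets. Write $E_G$ as an increasing union of Borel equivalence relations $E_1,E_2,\ldots$ with finite classes. After passing to a subsequence, the set of all~$x$ with $B(x,jr)\not\sub[x]_{E_j}$ has measure at most~$2^{-j}$. For $k\ge1$ put
\[
D_k:=\bigl\{x\colon B(x,(j-k+1)r)\sub[x]_{E_j}\text{ for all }j\ge k\bigr\}.
\]
Every vertex within distance~$r$ of~$D_k$ lies in~$D_{k+1}$. So $\bigcup_kD_k$ is invariant, and it is conull by the Borel--Cantelli lemma. Split it into two sets according to the parity of the least~$k$ with $x\in D_k$. On an $r$-component of either set this~$k$ is constant, so the $r$-component lies in one $E_k$-class and is finite.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{dichotomy}]
By Lemma~\ref{ae} and Corollary~\ref{finite asi}, (i) implies~(ii). Suppose that (i) fails. Being treeable, $E$ is the connectedness relation of a locally finite Borel forest~$T$ \cite[3.12]{JKL}. A locally finite Borel forest whose components have at most two ends is hyperfinite \cite{DJK,JKL}. So the components of~$T$ with at least three ends form an invariant Borel set of positive measure. Replace~$T$ on this set by the graph from Theorem~\ref{main}. The resulting Borel quasi-forest violates~(ii).
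\end{proof}

\section{A hyperfinite graph of large distortion}\label{example}

We now construct a hyperfinite locally finite $1$-thin Borel graph that is not $L$-equivalent to a Borel forest for any~$L$. By Lemma~\ref{ae} and Theorem~\ref{positive}, no measure can witness this. In place of the integral in~(\ref{zero}) we use a sum over several markings.

Conley, Jackson, Marks, Seward and Tucker-Drob~\cite{hyp} proved that for any countable groups $\Gamma$ and~$\Delta$ there is a free Borel action of $\Gamma*\Delta$ with hyperfinite orbit relation such that every Borel set contains a $\Gamma$-orbit or misses a $\Delta$-orbit. Take $\Gamma=\Delta=\Z/3\Z$. Let $T$ be the Borel graph whose vertices are the $\Gamma$-orbits and the $\Delta$-orbits, with every point of the space serving as an edge between its two orbits. Then $T$ is a hyperfinite $3$-regular Borel forest. Every Borel orientation of~$T$ has a sink, as we see by considering the set of edges that point to their $\Gamma$-orbit.

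Put $R:=T$ and $N_0:=\vec T$. Given a marking~$N_{i-1}$, join two of its darts if they are consecutive members of~$N_{i-1}$ on a face, and let $N_i$ be a Borel maximal independent set of this graph. Both $N_i$ and $M_i:=N_{i-1}\setminus N_i$ are markings, and $M_1,M_2,\ldots$ are pairwise disjoint. Obtain $G_i$ from~$T$ by shortcutting the segments of~$M_i$, and let $G$ be the disjoint union of the~$G_i$. This graph is hyperfinite, locally finite and $1$-thin.

Suppose that $G$ is $L$-equivalent to a Borel forest, and put $C:=3L+3$. By Lemma~\ref{cocycle} there are Borel cocycles~$c_i$ on~$E_T$ with $|c_i-\tau|\le C$ on the edges of~$G_i$. If $e=(x_j,x_{j+1})$ belongs to the segment $x_0\ldots x_k$ of~$M_i$, put
\[
h_i(e):=j-c_i(x_0,x_j).
\]
For $j\ge1$ we have $\tau(x_0,x_j)=j-1$, and $x_0x_j$ is an edge of~$G_i$. Hence $|h_i|\le C+1$. Unless $\varphi(e)\in M_i$, we also have
\[
h_i(\varphi(e))-h_i(e)+c_i(e)=1.
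\]
Now let $\theta_i(e):=h_i(e)-h_i(\bar e)-c_i(e)$. Then $\theta_i(\bar e)=-\theta_i(e)$ and $|\theta_i|\le3C+2$. For every vertex~$v$ of~$T$,
\[
\sum_{e\text{ leaves }v}\theta_i(e)=\sum_{e\text{ enters }v}\bigl(h_i(\varphi(e))-h_i(e)+c_i(e)\bigr),
\]
where the sums range over darts of~$T$. This equals~$3$ unless a dart leaving~$v$ lies in~$M_i$, which happens for at most three values of~$i$. So with $m:=9C+10$, where we may assume $C$ to be an integer, the function $\theta:=\theta_1+\dots+\theta_m$ satisfies
\[
\sum_{e\text{ leaves }v}\theta(e)\ge3(m-3)-9(3C+2)>0
\]
for every~$v$. Orient each edge in the direction in which $\theta$ is positive, and by the linear order where $\theta$ vanishes. This Borel orientation has no sink, a contradiction.

\section{Concluding remarks and open problems}\label{remarks}

Each component of the graph in Section~\ref{example} has bounded degree. By Theorem~\ref{known}, that graph is Borel quasi-isometric to a Borel forest once the constants may depend on the component. We do not know whether this is so for all hyperfinite graphs.

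\begin{question}
Is every hyperfinite Borel quasi-forest Borel quasi-isometric to a Borel forest, with constants that may depend on the component?
\end{question}

In Corollary~\ref{dichotomy}, the implication from (i) to~(ii) holds for every Borel probability measure. Our proof of the converse needs invariance, most visibly in~(\ref{zero}).

\begin{question}
Does Corollary~\ref{dichotomy} remain true for quasi-invariant probability measures?
\end{question}

\end{document}
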